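\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\usepackage{enumerate}

\title{Filtered enhancements of stable derivators by reindexing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\pt}{\mathbf{0}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\DER}{\mathsf{D}}
\newcommand{\Der}[1]{\mathsf{D}({#1})}
\DeclareMathOperator{\Hom}{Hom}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{expl}[thm]{Example}

\begin{document}

\begin{abstract}
We give a short proof of Modoi's theorem that the underlying category of a stable derivator has a filtered enhancement satisfying Schn\"urer's additional axiom. The axioms are verified by reindexing filtrations along monotone maps $\Z\to\Z$.
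\end{abstract}

\maketitle

\section*{Introduction}

Be\u\i linson introduced filtered enhancements in \cite[Appendix]{Be87} as a setting in which the realization functor of a t-structure can be built. They also yield strong weight complex functors, see \cite[\S 8.4]{Bo10} and \cite[\S 7]{Sch11}. For the latter purpose Schn\"urer added an axiom, called F7 below, and checked it for filtered derived categories. The same axiom is used in the appendix of \cite{PV18} to prove that the realization functor is triangulated. The expectation that all reasonable triangulated categories have filtered enhancements is recorded in \cite[Remark 3.3.4]{Bo10}. Modoi \cite{Mo19} confirmed it, F7 included, for the underlying category of any stable derivator $\DER$. His enhancement is the category of finite filtrations inside $\Der\Z$, which is also pointed out by Virili in the introduction of \cite{V18}.

We keep this enhancement and replace the verification of the axioms. In \cite{Mo19}, which we quote from the arXiv version, the truncations come from Kan extensions along half-lines and Bousfield localization. Axiom F6 is treated with a lifting theorem from \cite{KN13}, followed by a componentwise comparison of morphisms (on this step see Example \ref{ghost}). For F7, squares are lifted to coherent diagrams, bicartesian cubes are glued, and the cone functor is applied. Here all three arguments are replaced by restriction along monotone maps $\Z\to\Z$. The map $k\mapsto\max(k,n)$ gives the truncations, and a shift of the left half of $\Z$ gives an explicit inverse for the map in F6. The main point is F7. We stretch the source of the morphism in question along $k\mapsto\lceil k/2\rceil$ and its target along $k\mapsto\lfloor k/2\rfloor$. After this its third component is determined by the first two, so the ordinary $3\times3$ lemma applies. Restriction to the odd integers undoes the stretching.

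Two of the devices we use are well known. The calculation for F6 is the usual one for a well-pointed endofunctor, as in \cite{Ke80}. It is also standard that a morphism of triangles with a uniquely determined third component extends to a $3\times3$ diagram; see \cite{Nee91} and \cite{CF22} for the surrounding theory. The contribution of this note is the reindexing which reduces the axioms to these two facts.

\section*{Constructing the f-enhancement}

We first fix the terminology and state the results that we quote. Triangles are always distinguished, and triangulated subcategories are full and closed under isomorphisms. Following \cite[Definition 2.4]{Nee91}, a morphism of triangles $(a,b,c)$ is {\em middling-good} if it forms the first two rows of a $3\times3$ diagram
\[\xymatrix@R=1.3pc{
A\ar[r]\ar[d]_{a}&B\ar[r]\ar[d]_{b}&C\ar[r]\ar[d]_{c}&\Sigma A\ar[d]\\
A'\ar[r]\ar[d]&B'\ar[r]\ar[d]&C'\ar[r]\ar[d]&\Sigma A'\ar[d]\\
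A''\ar[r]\ar[d]&B''\ar[r]\ar[d]&C''\ar[r]\ar[d]&\Sigma A''\ar[d]\\
\Sigma A\ar[r]&\Sigma B\ar[r]&\Sigma C\ar[r]&\Sigma^2A.
}\]
Here the first three rows and columns are triangles, the last row and column are the suspensions of the first ones, the lower right square anticommutes, and the other squares commute. Triangle functors preserve such diagrams, hence also middling-good morphisms. The {\em $3\times3$ lemma} \cite[Proposition 1.1.11]{BBD82} says that, given the first two rows and maps $a,b$ making the upper left square commute, there is {\em some} $c$ for which $(a,b,c)$ is a middling-good morphism. (The two rows may be prescribed because a triangle is determined up to isomorphism by its first map.)

An {\em f-category} consists of a triangulated category $\X$, triangulated subcategories $\X(\geq0)$ and $\X(\leq0)$, a triangle autoequivalence $s$, and a morphism of triangle functors $\alpha:\id\Rightarrow s$. Writing $\X(\geq n)=s^n\X(\geq0)$ and $\X(\leq n)=s^n\X(\leq0)$, one requires:
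\begin{enumerate}[{\rm (F1)}]
\item $\X(\geq1)\subseteq\X(\geq0)$ and $\X(\leq0)\subseteq\X(\leq1)$.
\item Every object lies in some $\X(\geq m)$ and in some $\X(\leq n)$.
\item $\Hom(\X(\geq1),\X(\leq0))=0$.
\item Every object $X$ has a triangle $\Delta_X=(A\to X\to C\to\Sigma A)$ with $A\in\X(\geq1)$ and $C\in\X(\leq0)$.
\item $\alpha_{sX}=s(\alpha_X)$ for all $X$.
\item Composition with $\alpha_Y$ is a bijection $\Hom(sY,X)\to\Hom(Y,X)$ whenever $X\in\X(\geq1)$ and $Y\in\X(\leq0)$.
\end{enumerate}
By F3, a map $f:X\to Y$ extends uniquely to a morphism of triangles $\Delta_f:\Delta_X\to\Delta_Y$. The additional axiom of \cite[\S 7.2]{Sch11} reads:
\begin{enumerate}[{\rm (F1)}]
\setcounter{enumi}{6}
\item For every $f:X\to Y$, the composite $\Delta_X\xrightarrow{\Delta_f}\Delta_Y\xrightarrow{\alpha}s(\Delta_Y)$ is middling-good.
\end{enumerate}
An {\em f-enhancement} of a triangulated category $\T$ is an f-category $\X$ with a triangle equivalence $\T\to\X(\geq0)\cap\X(\leq0)$.

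Let $\DER$ be a stable derivator in the sense of \cite[Definition 4.1]{Gr13}; as there and in \cite{Mo19}, this includes that $\DER$ is strong. Write $\pt$ for the terminal category, so that $\Der\pt$ is the underlying category. We regard $\Z$ as a category with one arrow $k\to l$ when $k\geq l$, and none otherwise. An object $X\in\Der\Z$ has components $X_k=k^*X\in\Der\pt$ and {\em structure maps} $X_k\to X_l$ for $k\geq l$. We need only the following properties of $\DER$.
\begin{enumerate}[{\rm (P1)}]
\item $\DER$ is a strict $2$-functor, reversing functors but not natural transformations, with values in triangulated categories, triangle functors and morphisms of triangle functors. See \cite[Theorem 4.16]{Gr13} and \cite[Theorem 10.14]{Gr18}.
\item A map in $\Der\Z$ is invertible if all its components are. In particular, an object with zero components is zero.
\item Evaluation $0^*:\Der\Z\to\Der\pt$ has a left adjoint $0_!$. For $k>0$ we have $(0_!T)_k=0$. For $k\leq0$ the composite $T\to(0_!T)_0\to(0_!T)_k$ of the unit and the structure map is invertible.
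\end{enumerate}
Property P2 is the axiom (Der2) of \cite{Gr13}. Property P3 is (Der3) and (Der4) for the functor $0:\pt\to\Z$, whose slice category over $k$ is empty for $k>0$ and a point for $k\leq0$.

A nondecreasing map $u:\Z\to\Z$ is a functor, so it induces a triangle endofunctor $u^*$ of $\Der\Z$. We have $(u^*X)_k=X_{u(k)}$, with the structure maps inherited from $X$, and $w^*u^*=(uw)^*$. If $u\geq v$ pointwise, there is a unique natural transformation $u\Rightarrow v$. It induces a morphism of triangle functors
\[\theta_{u,v}:u^*\Rightarrow v^*,\]
whose components are the structure maps $X_{u(k)}\to X_{v(k)}$. By uniqueness and P1, these transformations compose as expected:
\begin{equation}\label{rule}\tag{$*$}
\theta_{v,v'}\cdot\theta_{u,v}=\theta_{u,v'},\qquad w^*\theta_{u,v}=\theta_{uw,vw},\qquad \theta_{u,v}w^*=\theta_{wu,wv}.
\end{equation}

Put $\sigma(k)=k-1$, $s=\sigma^*$ and $\alpha=\theta_{\id,\sigma}:\id\Rightarrow s$. Define full subcategories of $\Der\Z$ by
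\begin{align*}
\F(\geq n)&=\{X\mid X_k\to X_l\text{ is invertible whenever }n\geq k\geq l\},\\
\F(\leq n)&=\{X\mid X_k=0\text{ whenever }k>n\},\\
\X&=\textstyle\bigcup_{n\geq0}\bigl(\F(\geq-n)\cap\F(\leq n)\bigr).
\end{align*}
The evaluations are triangle functors and the structure maps are morphisms between them. Hence $\F(\geq n)$ and $\F(\leq n)$ are triangulated subcategories, and so is the increasing union $\X$.

\begin{lem}\label{truncation}
Let $n\in\Z$.
\begin{enumerate}[{\rm (a)}]
\item $\Hom(X,Y)=0$ for all $X\in\F(\geq n)$ and $Y\in\F(\leq n-1)$.
\item Every $X\in\X$ has a triangle $A\to X\to C\to\Sigma A$ in $\X$ with $A\in\F(\geq n)$ and $C\in\F(\leq n-1)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $t(k)=\max(k,n)$ and $\varepsilon=\theta_{t,\id}:t^*\Rightarrow\id$.

(a) By P2, $\varepsilon_X$ is invertible and $t^*Y=0$. So any $f:X\to Y$ satisfies $f=\varepsilon_Y\cdot t^*(f)\cdot\varepsilon_X^{-1}=0$.

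(b) Take $A=t^*X$ and let $C$ be a cone of $\varepsilon_X$. Then $A\in\F(\geq n)$, since $t$ is constant for $k\leq n$. For $k\geq n$ the $k$-th component of $\varepsilon_X$ is the identity of $X_k$. This gives $C\in\F(\leq n-1)$, and also $A_k=0$ for large $k$. Thus $A$ lies in $\X$, and then so does $C$.
\end{proof}

\begin{lem}\label{f6}
For $X\in\F(\geq1)$ and $Y\in\F(\leq0)$, composition with $\alpha_Y$ is a bijection $\Hom(sY,X)\to\Hom(Y,X)$.
\end{lem}

\begin{proof}
Let $w(k)=k-1$ for $k\leq1$ and $w(k)=k$ for $k\geq2$, so that $\id\geq w\geq\sigma$. By \eqref{rule}, $\alpha$ factors as
\[\id\xrightarrow{\ \beta=\theta_{\id,w}\ }w^*\xrightarrow{\ \gamma=\theta_{w,\sigma}\ }s,\]
and $w^*\beta=\theta_{w,w^2}=\beta w^*$. The components of $\gamma_Y$ are identities for $k\leq1$ and maps between zero objects for $k\geq2$. Those of $\beta_X$ are the isomorphisms $X_k\to X_{k-1}$ for $k\leq1$ and identities for $k\geq2$. By P2, both $\gamma_Y$ and $\beta_X$ are invertible.

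It remains to show that $g\mapsto g\cdot\beta_Y$ is a bijection from $\Hom(w^*Y,X)$ to $\Hom(Y,X)$. Its inverse is $f\mapsto\beta_X^{-1}\cdot w^*(f)$, because naturality of $\beta$ gives
\[w^*(f)\cdot\beta_Y=\beta_X\cdot f,\qquad w^*(g\cdot\beta_Y)=w^*(g)\cdot\beta_{w^*Y}=\beta_X\cdot g.\qedhere\]
\end{proof}

\begin{lem}\label{f7}
Let $\Delta=(A\to X\to C\to\Sigma A)$ and $\Delta'=(A'\to Y\to C'\to\Sigma A')$ be triangles in $\Der\Z$ with $A\in\F(\geq1)$ and $C'\in\F(\leq0)$. For every morphism of triangles $\varphi:\Delta\to\Delta'$, the composite $\alpha\cdot\varphi:\Delta\to s(\Delta')$ is middling-good.
\end{lem}

\begin{proof}
Consider the nondecreasing maps
\[p(k)=\lceil k/2\rceil,\qquad q(k)=\lfloor k/2\rfloor,\qquad r(k)=2k-1.\]
They satisfy $p\geq q$, $pr=\id$ and $qr=\sigma$. Form the morphism of triangles
\[(a,b,c):\quad p^*\Delta\xrightarrow{\ p^*(\varphi)\ }p^*\Delta'\xrightarrow{\ \theta_{p,q}\ }q^*\Delta'.\]
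By P1 and \eqref{rule}, the triangle functor $r^*$ sends it to $\alpha\cdot\varphi$. So it suffices to prove that $(a,b,c)$ is middling-good.

Since $p(k)\leq1$ for $k\leq2$, we have $p^*A\in\F(\geq2)$. Since $q(k)\geq1$ for $k\geq2$, we have $q^*C'\in\F(\leq1)$. Lemma \ref{truncation}(a) therefore gives
\[\Hom(\Sigma p^*A,\,q^*C')=0.\]
The $3\times3$ lemma provides a middling-good morphism $(a,b,c'):p^*\Delta\to q^*\Delta'$. The maps $c,c':p^*C\to q^*C'$ agree after composition with $p^*X\to p^*C$, so $c-c'$ factors through $\Sigma p^*A$. Hence $c=c'$.
\end{proof}

\begin{thm}[Modoi \cite{Mo19}]\label{main}
The underlying triangulated category $\Der\pt$ of any stable derivator $\DER$ has an f-enhancement which satisfies F7.
\end{thm}

\begin{proof}
The functor $s$ is an automorphism of $\Der\Z$ with $s\F(\geq n)=\F(\geq n+1)$ and $s\F(\leq n)=\F(\leq n+1)$. So $s$ and $\alpha$ restrict to $\X$. Setting $\X(\geq0)=\X\cap\F(\geq0)$ and $\X(\leq0)=\X\cap\F(\leq0)$, we get $\X(\geq n)=\X\cap\F(\geq n)$ and $\X(\leq n)=\X\cap\F(\leq n)$ for all $n$.

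Axioms F1 and F2 hold by definition. Axiom F5 holds because both sides are $\theta_{\sigma,\sigma^2}$, by \eqref{rule}. Lemma \ref{truncation} gives F3 and F4, and Lemma \ref{f6} gives F6. Lemma \ref{f7}, applied to $\varphi=\Delta_f$, gives the $3\times3$ diagram of F7 in $\Der\Z$. This diagram lies in $\X$, since its third row consists of cones of maps in $\X$.

Finally, $0_!$ is a triangle functor, being adjoint to one. By P3 it takes values in $\X(\geq0)\cap\X(\leq0)$, and it is fully faithful because the unit is invertible. Let $X\in\X(\geq0)\cap\X(\leq0)$. The counit $0_!(X_0)\to X$ is invertible at $k=0$, because the unit is invertible. It is then invertible at each $k<0$, since the structure maps from $0$ to $k$ are invertible on both sides. At $k>0$ both sides vanish. By P2 the counit is invertible, so $0_!:\Der\pt\to\X(\geq0)\cap\X(\leq0)$ is a triangle equivalence.
\end{proof}

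We close with an example which explains why Lemma \ref{f6} is proved by a formula and not by comparing components.

\begin{expl}\label{ghost}
A nonzero map in $\X$ may have all its components zero. Take $T\neq0$ in $\Der\pt$, put $Y=0_!T$, and form a triangle
\[Y\xrightarrow{\alpha_Y}sY\to N\xrightarrow{h}\Sigma Y.\]
Then $N_k=0$ for $k\neq1$ and $(\Sigma Y)_1=0$, so every $h_k$ vanishes. If $h$ were zero, $\alpha_Y$ would be a split monomorphism. This is impossible, because $Y\neq0$ and $\Hom(sY,Y)=0$ by F3. Thus P2 detects isomorphisms and zero objects, but not zero morphisms, and we have used it only for the first two purposes.
\end{expl}

\end{document}
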